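\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bKR}{\mathbf{KR}}
\newcommand{\bKU}{\mathbf{KU}}
\newcommand{\bKO}{\mathbf{KO}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
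\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title[Pfister's bound for real varieties]{Pfister's bound for the Witt group of a real algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a variety of dimension $d$ over $\R$, possibly singular. We prove that the kernel of the signature $W(V)\to KO(V_\R)$ is killed by $2^{d+1}$, which is Pfister's bound for function fields. The earlier bound, due to Karoubi, Schlichting and Weibel, grows like $2^{3d/2}$. Ours is optimal up to a factor $32$ in every dimension, and up to a factor $2$ in infinitely many.

We also determine, up to a bounded factor, the optimal exponents for the kernel and cokernel of the map from $W(V)$ to the Real Witt group $WR(V)$. For the cokernel we find the exact value when $d\equiv0,1\pmod 8$. Finally, $2^{d+1}$ kills the Witt ring of a separated regular scheme over $\Z[1/2]$ whose residue fields have $2$-cohomological dimension at most $d$; in this generality the bound is optimal for every $d$.
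\end{abstract}
\maketitle
\tableofcontents

Let $V$ be a variety of dimension $d$ over $\R$. Over the space $V_\R$ of real points, a symmetric bilinear form on $V$ splits into a positive definite and a negative definite vector bundle. Their difference defines the signature
\[
\gamma: W(V)\to KO(V_\R),
\]
whose kernel is a $2$-primary torsion group by a theorem of Brumfiel \cite{Brumfiel}. How large can the order of an element of this kernel be?

For a function field $F$ in $d$ variables over $\R$, Pfister's theorem on sums of squares \cite{Pfister} shows that the torsion of $W(F)$ is killed by $2^{d+1}$, and by $2^d$ if $F$ is formally real. When $V$ is smooth and $d\le3$, the group $W(V)$ embeds in the Witt group of the function field \cite{BW}; see \cite{KW,Lerbet2} for detailed computations on surfaces. In higher dimensions injectivity fails \cite{Totaro}. Jacobson \cite{Jacobson} showed that the torsion of $W(V)$ is still bounded for smooth $V$.

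The best general estimate known to us is that of Karoubi, Schlichting and Weibel \cite{KSW}. They factor $\gamma$ through the Witt group of Real vector bundles on the space $V_\C$ of complex points:
\[
W(V)\xrightarrow{\ \theta\ }WR(V)\xrightarrow{\ r\ }KO(V_\R).
\]
Let $g(n)$ be the number of integers $0\le i<n$ with $i\equiv0,1,2,4\pmod8$, so that $g(n)$ is about $n/2$, and let $m=\lceil(d-2)/8\rceil$. They prove that the kernel and cokernel of $\theta$ are killed by $2^{4m+2}$, and those of $r$ by $2^{g(2d+1)}$ \cite[8.4, 7.4]{KSW}. Their bound for $\gamma$ is the product of these two numbers, roughly $2^{3d/2}$ \cite[8.6]{KSW}.

We show that Pfister's bound holds for all varieties:
\[
2^{d+1}\cdot\ker\bigl(W(V)\to KO(V_\R)\bigr)=0.
\]
If each connected component of $V$ has a real point, then $2^d$ suffices (Theorem \ref{main}). If $V$ has no real point, it follows that $2^{d+1}=0$ in $W(V)$. We also show that the kernel and cokernel of $\theta$ are killed by $2^{g(d-1)}$ (Theorem \ref{theta}).

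These bounds are close to optimal. For each $d\ge5$ there is a smooth variety for which $\ker\gamma$ has an element of order $2^{d-4}$. For $d=2^j-1$ there is a smooth projective variety without real points on which the form $\langle1\rangle$ has order at least $2^d$, although $-1$ is a sum of $d+1$ squares in its function field. By contrast, on anisotropic quadrics this order grows only like $2^{d/2}$ \cite{Xie}. Our bound for $\theta$ is optimal up to a factor $16$ for the kernel and a factor $4$ for the cokernel, and it is attained by the cokernel when $d\equiv0,1\pmod8$ (Corollary \ref{summary}). The examples show that the separate estimates of \cite{KSW} for $\theta$ and $r$ have the right rates of growth. The gain for $\gamma$ therefore has to come from treating the composite directly.

We do not find the exact optimal exponent for $\ker\gamma$ when $d\ge3$. Lowering $2^{d+1}$ would lower Pfister's bound $2^d$ for the level of a function field, and our method does not do this. Its natural range is bounded cohomological dimension, where the exponent $2^{d+1}$ is exact for every $d$ (Theorem \ref{schemes}). We do not discuss the cokernel of $\gamma$; for the analogous cokernel on unramified Witt groups, see Lerbet \cite{Lerbet1} and Benoist--Lerbet \cite{BL}.

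As in \cite{KSW}, we rely on the homotopy fixed point theorem of \cite{BKOS} and on the Quillen--Lichtenbaum comparison. We use them together with the Postnikov tower of $KU$. In the Witt ring, $2$ is represented by a form of rank zero, so multiplication by $2$ raises the Postnikov filtration by one step. After $d$ steps, topological classes become algebraic. One further step kills them in the Tate construction for duality. This tower is a topological counterpart of the slice filtration, which R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO} used to study homotopy fixed points of $K$-theory.

Section \ref{sec:duality} recalls the results that we quote. Section \ref{sec:covers} establishes the two properties of the tower just mentioned. The upper bounds are proved in Sections \ref{sec:signature} and \ref{sec:theta}, and the lower bounds in Section \ref{sec:examples}. Section \ref{sec:schemes} treats regular schemes.

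\begin{notation}
A variety is a quasi-projective scheme over $\R$. We write $X=V_\C$, $G=\mathrm{Gal}(\C/\R)$ and $Y=V_\R=X^G$. The pair $(X,Y)$ is equivalent to a finite $G$-CW pair of dimension at most $2\dim V$. A second group of order two, $C$, acts on $K$-theory by duality, and $\sigma$ is its sign representation. The form $\langle-1\rangle$ is written $\eps$; thus $1-\eps$ has rank $0$ and Witt class $2$. Numbered references to \cite{KSW} and \cite{BKOS} follow the arXiv versions.
\end{notation}

\section{Duality and homotopy fixed points}\label{sec:duality}

For a spectrum $M$ with an action of $C$, and $n\ge0$, put
\[
\pi^C_{n\sigma}M=\pi_0\Map(S^{n\sigma},M)^{hC}.
\]
There is a forgetful map $F:\pi^C_{n\sigma}M\to\pi_nM$ and a transfer $\tr$ in the other direction. The inclusion $S^0\subset S^\sigma$ induces $a:\pi^C_{(n+1)\sigma}M\to\pi^C_{n\sigma}M$. We use the following standard facts. The image of $a$ is the kernel of $F$, we have $a\circ\tr=0$, and $u\cdot\tr(\kappa)=\tr(F(u)\kappa)$. If $\pi_jM=0$ for $j>n$, then $F$ is injective on $\pi^C_{n\sigma}M$. If $M$ is connective, a class in $\pi_0^CM$ which vanishes in the Tate group $\pi_0M^{tC}$ is a transfer.

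We write $\bK(V)$ and $\bbK(V)$ for the \emph{$2$-completions} of the connective and nonconnective $K$-theory spectra, and $\bKU$, $\bKO$ for those of $KU$, $KO$. The groups $K_0$, $GW_0$, $W$, $GR$, $WR$ and $KO$ are not completed. The completion of Atiyah's Real $K$-theory \cite{Atiyah} is
\[
\bKR(X)=\Map(X_+,\bKU)^{hG}.
\]
On the unitary groups, complex conjugation agrees with duality $A\mapsto{}^tA^{-1}$. Hence $G$ and $C$ both act on $\bKU$ by conjugation, and
\begin{equation}\label{diagonal}
\text{the diagonal subgroup $\Delta\subset G\times C$ acts trivially on $\bKU$.}
\end{equation}
Passing to complex points gives natural $C$-equivariant ring maps $\bK(V)\to\bbK(V)\to\bKR(X)$.

\begin{theorem}[\cite{BKOS,KSW}]\label{quoted}
Let $V$ be a variety of dimension at most $d$.
\begin{enumerate}
\item[(a)] The Real Grothendieck--Witt ring $GR(X)$ is $KO_G(X)$, with $\eps$ corresponding to the sign representation. The hyperbolic map takes a Real bundle to its underlying real $G$-bundle, and its cokernel is $WR(V)$. The signature is restriction to $GR(Y)=KO(Y)\oplus\eps KO(Y)$ followed by $\eps\mapsto-1$.
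\item[(b)] The $2$-completions of the spectra $GW(V)$ and $\mathbb{GR}(X)$ are $\bK(V)^{hC}$ and $\bKR(X)^{hC}$. The hyperbolic maps correspond to the transfers.
\item[(c)] The map $\pi_j(\bbK(V)/2)\to\pi_j(\bKR(X)/2)$ is bijective for $j\ge d-1$ and injective for $j=d-2$.
\item[(d)] The kernels of $\gamma$ and $\theta$ are $2$-groups of bounded exponent, and the cokernel of $\theta$ is a finite $2$-group.
\end{enumerate}
\end{theorem}

Part (a) is \cite[2.2, 2.4]{KSW}, part (b) is \cite[2.2]{BKOS} and \cite[5.2]{KSW}, part (c) is \cite[3.1]{KSW}, and part (d) is \cite[7.6, 8.1, 8.6]{KSW}. Since $KO(Y)$ is finitely generated, (d) shows that the $2$-primary torsion of $W(V)$ has bounded exponent.

By (c), the cofiber of $\bbK(V)\to\bKR(X)$ has no homotopy above degree $d-2$. The cofiber of $\bK(V)\to\bbK(V)$ has none above degree $0$. Consequently
\begin{equation}\label{range}
\pi^C_{n\sigma}\bK(V)\to\pi^C_{n\sigma}\bKR(X)\ \text{ is }\
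\begin{cases}\text{injective}& \text{if } n\ge\max(d-2,0),\\ \text{bijective}&\text{if } n\ge\max(d-1,1),\end{cases}
\end{equation}
and the same holds for $\pi_n$.

\begin{lemma}\label{detect}
Let $y\in GW_0(V)$ have $2$-primary torsion Witt class. If the image of $y$ in $\pi_0^C\bK(V)$ is a transfer, then $y$ vanishes in $W(V)$.
\end{lemma}

\begin{proof}
We have $\pi_0(\bK(V)/2^\nu)=K_0(V)/2^\nu$, and $GW_0(V)/2^\nu$ injects into $\pi_0(GW(V)/2^\nu)$. By Theorem \ref{quoted}(b), $y$ is therefore hyperbolic modulo $2^\nu$ for every $\nu$. So its Witt class is divisible by every power of $2$ within the $2$-primary torsion subgroup, which has bounded exponent.
\end{proof}

\begin{lemma}\label{un}
For $n\ge1$ there is a class $u_n\in\pi^C_{n\sigma}\bK(\R)$ such that $a^nu_n=2^{g(n)-1}(1-\eps)$. The class $\rho=u_1$ satisfies $a\rho=1-\eps$ and $(1+\eps)\rho=0$.
\end{lemma}

\begin{proof}
By \eqref{range} we may work in $\bKR(\pt)=\bKO$. As $G\times C=G\times\Delta$, the action of $C$ on this spectrum is trivial. Thus $\pi^C_{n\sigma}\bKO=\bKO^0(\RP^\infty,\RP^{n-1})$, and $\eps$ is the Hopf line bundle. The order of $1-\eps$ on $\RP^{n-1}$ is $2^{g(n)-1}$ by \cite{Adams}, which gives $u_n$. For $n=1$ the map $a$ is injective, and $(1+\eps)(1-\eps)=0$.
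\end{proof}

\section{Connective covers of Real $K$-theory}\label{sec:covers}

For $q\ge0$ let $P_q=\tau_{\ge2q}\bKU$, with its action of $G\times C$. These spectra have compatible products $P_p\wedge P_q\to P_{p+q}$. For a $G$-space $Z$ we put $P_q(Z)=\Map(Z_+,P_q)^{hG}$. For a variety $V$ we define the $C$-spectrum $Q_q(V)$ by the fiber sequence
\[
Q_q(V)\to P_q(X)\to P_q(Y).
\]
The advantage of $Q_q$ is that $(X,Y)$ has only free cells, finitely many in number.

The first lemma is a standard computation; compare \cite{Dugger}.

\begin{lemma}\label{tate}
Let $R=P_0^{tC}$. Then $\pi_jR$ is $\Z/2$ if $4\mid j$, and is zero otherwise. The map $P_{q+1}^{tC}\to P_q^{tC}$ is null for every $q$.
\end{lemma}

\begin{proof}
The Tate spectral sequence starts with $\mathbb F_2[x^{\pm1},\eta]$, where $x\in\hat H^2(C;\pi_0)$ and $\eta\in\hat H^1(C;\pi_2)$. The generator of $\pi_4$ gives the class $x^{-1}\eta^2$, and the usual differential $d_3(x^{-1}\eta^2)=\eta^3$ shows that $d_3(x^{-1})=\eta$. What remains is $\mathbb F_2[x^{\pm2}]$.

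Real Bott periodicity \cite{Atiyah} identifies $P_q$ with the $P_0$-module $S^{q+q\sigma}\wedge P_0$, so $P_q^{tC}\simeq\Sigma^qR$ as an $R$-module. An $R$-module map $\Sigma^{q+1}R\to\Sigma^qR$ is given by an element of $\pi_1R=0$.
\end{proof}

\begin{proposition}\label{null}
For every variety $V$ and every $q\ge0$, the map $Q_{q+1}(V)^{tC}\to Q_q(V)^{tC}$ is null.
\end{proposition}

\begin{proof}
Since $X_+/Y_+$ is built from finitely many free $G$-cells, the functor $\Map(X_+/Y_+,-)^{hG}$ is a finite limit, and so commutes with $(-)^{tC}$. Hence
\[
Q_q(V)^{tC}\simeq\Map(X_+/Y_+,P_q^{tC})^{hG},
\]
where $G$ acts on $P_q^{tC}$ as the quotient $(G\times C)/C$. The subgroup $\Delta$ maps isomorphically onto this quotient. By \eqref{diagonal}, $G$ thus acts trivially on the diagram $P^{tC}_{q+1}\to P_q^{tC}$. The null-homotopy of Lemma \ref{tate} is therefore $G$-equivariant.
\end{proof}

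\begin{lemma}\label{conn}
If $\dim V\le d$ then $Q_d(V)$ is connective. If $V$ is also affine, then $\pi_jQ_d(V)=0$ for $j<d-1$.
\end{lemma}

\begin{proof}
The spectrum $Q_d(V)$ is $2$-complete, so we may work modulo $2$. The Atiyah--Hirzebruch spectral sequence for $Q_d(V)/2$ has the groups $H^i(X/G,Y;\Z/2)$ in total degrees $2q-i$, for $q\ge d$. These groups vanish for $i>2d$, which proves the first assertion.

Suppose that $V$ is affine. Then $H^i(X;\Z/2)=0$ for $i>d$ by Artin vanishing, and $\dim Y\le d$. So $H^i(X,Y;\Z/2)=0$ for $i>d+1$. The exact sequence of the double cover,
\[
H^i(X,Y;\Z/2)\to H^i(X/G,Y;\Z/2)\to H^{i+1}(X/G,Y;\Z/2),
\]
shows by descending induction that $H^i(X/G,Y;\Z/2)=0$ for $i>d+1$.
\end{proof}

\begin{proposition}\label{lift}
If $\dim V\le d$, the canonical map $Q_d(V)\to\bKR(X)$ lifts to a $C$-equivariant map $\lambda:Q_d(V)\to\bK(V)$.
\end{proposition}

\begin{proof}
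Consider diagrams of $C$-spectra indexed by the affine open subsets $U$ of $V$. The diagram $Q_d(U)$ has no homotopy below degree $d-1$, by Lemma \ref{conn}. The cofiber of $\bbK(U)\to\bKR(U_\C)$ has none above degree $d-2$. Every map from the first diagram to the second is null, so $Q_d(U)\to\bKR(U_\C)$ lifts to $\bbK(U)$, equivariantly and naturally in $U$. The functors $Q_d$, $\bbK$ and $\bKR$ satisfy Zariski descent (for $\bbK$, see \cite{TT}). Taking limits, we obtain lifts $Q_d(V')\to\bbK(V')$ which are natural in the open subset $V'\subseteq V$. For smooth $V$ we have $\bK(V)=\bbK(V)$, and the proof is complete.

In general, let $N$ be the cofiber of $\bK(V)\to\bbK(V)$. We must show that $Q_d(V)\to N$ is equivariantly null. The source is connective and the target has no homotopy in positive degrees, so it is enough to show that the map is zero on
\[
\pi_0Q_d(V)=H^{2d}(X/G,Y;\Z_2(d)).
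\]
This is a top cohomology group. It is generated by classes supported at single points, one chosen at will in each open $2d$-simplex of a triangulated compact deformation retract of $X/G$. We choose these to be non-real closed points $p$ at which $V_\red$ is smooth.

By naturality for $V-p\subset V$, a class supported at $p$ maps into the image of $\pi_0\bbK(V\text{ on }p)$. Now $2$-complete $K$-theory is insensitive to nilpotents in characteristic zero (see the proof of \cite[3.1]{KSW}). By d\'evissage on $V_\red$, the last group is thus $\pi_0\bbK(\C)=\Z_2$. It is generated by the Koszul complex on lifts to $\mathcal O_{V,p}$ of a regular system of parameters of $\mathcal O_{V_\red,p}$. This perfect complex defines a class in $K_0(V)$, which maps to zero in $\pi_0N$.
\end{proof}

\section{Exponents for the signature}\label{sec:signature}

We can now prove our main result.

\begin{theorem}\label{main}
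Let $V$ be a variety of dimension $d$ over $\R$, possibly singular. The kernel of $\gamma:W(V)\to KO(V_\R)$ is killed by $2^{d+1}$.

Its elements of even rank are killed by $2^d$. In particular, $2^d$ kills the whole kernel if every connected component of $V$ has a real point.
\end{theorem}

\begin{proof}
Rank and signature have the same parity at a real point, so the last sentence follows from the previous one.

Let $y\in GW_0(V)$ represent an element of $\ker\gamma$. If its rank is everywhere even, we subtract a hyperbolic form to make the rank zero, and put $e=1$. Otherwise we put $e=0$. Let $n=d+1-e$. We have to show that $2^ny$ vanishes in $W(V)$. If $n=0$ then $W(V)$ is a product of copies of $\Z$ and $\Z/2$, and this is clear. So assume $n\ge1$.

The space $\Omega^\infty P_0$ equals $\Omega^\infty\bKU$, and $\Omega^\infty P_1$ is its identity component. For a $G$-space $Z$ it follows that $\pi_0^CP_0(Z)=\pi_0^C\bKR(Z)$, and that $\pi_0^CP_1(Z)$ is the subgroup of classes of rank zero. As $S^\sigma$ is connected, it also follows that $\pi^C_\sigma P_1(\pt)=\pi^C_\sigma\bKR(\pt)$. Thus $y$ and $\rho$ determine classes
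\[
y'\in\pi_0^CP_e(X),\qquad \rho'\in\pi^C_\sigma P_1(\pt),
\]
and $(1+\eps)\rho'=0$ by Lemma \ref{un}.

Since $\gamma(y)=0$, Theorem \ref{quoted}(a) gives $y'|_Y=(1+\eps)w$ for some $w$ coming from $KO(Y)$. If $e=1$ then $w$ has rank zero, so in both cases this is an equation in $\pi_0^CP_e(Y)$. Hence $\rho'y'\in\pi^C_\sigma P_{e+1}(X)$ restricts to zero on $Y$, and lifts to $\pi^C_\sigma Q_{e+1}(V)$. Multiplying this lift by $(\rho')^{n-1}$, we obtain a class in $\pi^C_{n\sigma}Q_{d+1}(V)$. Let
\[
z\in\pi^C_{n\sigma}Q_d(V)
\]
be its image. By construction, $\lambda(z)$ and $\rho^ny$ have the same image in $\pi^C_{n\sigma}\bKR(X)$. Since $n\ge d$, \eqref{range} shows that $\lambda(z)=\rho^ny$.

The class $a^nz\in\pi_0^CQ_d(V)$ comes from $Q_{d+1}(V)$, so it vanishes in $\pi_0Q_d(V)^{tC}$ by Proposition \ref{null}. As $Q_d(V)$ is connective, $a^nz$ is a transfer. Therefore
\[
(1-\eps)^ny=a^n\rho^ny=\lambda(a^nz)
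\]
is a transfer in $\pi_0^C\bK(V)$. By Lemma \ref{detect}, its Witt class $2^ny$ is zero.
\end{proof}

\begin{corollary}\label{nopoints}
If $V$ has no real point, then $2^{d+1}=0$ in $W(V)$. Hence $2^{d+1}$ kills every module over $W(V)$, including all the shifted and twisted Witt groups $W^i(V,\mathcal L)$.
\end{corollary}

\begin{remark}
If a function field has level $2^j$, then $\langle1\rangle$ has order at least $2^{j+1}$ on each of its models. So Corollary \ref{nopoints} contains Pfister's bound on the level. It also follows that the exponent $2^{d+1}$ is attained for $d\le2$, by $\Spec\C$, by the anisotropic conic, and by the surfaces of level $4$ provided by \cite{CEP}.
\end{remark}

\section{Exponents for the map to the Real Witt group}\label{sec:theta}

For the map $\theta$ we refine the periodicity argument of \cite[\S8]{KSW}. The $2$-adic classes $u_n$ of Lemma \ref{un} take the place of the integral Bott elements used there.

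\begin{theorem}\label{theta}
Let $V$ be a variety of dimension $d\ge1$ over $\R$. The kernel and cokernel of $\theta:W(V)\to WR(V)$ are killed by $2^{g(d-1)}$.
\end{theorem}

\begin{proof}
For curves this is \cite[4.1]{KSW}, so assume $d\ge2$. Put $n=d-1$ and $v=a^nu_n=2^{g(n)-1}(1-\eps)$. The Witt class of $v$ is $2^{g(n)}$.

Suppose that $y\in GW_0(V)$ becomes hyperbolic in $GR(X)$. Its image in $\pi_0^C\bKR(X)$ is $\tr(\kappa)$ for some $\kappa$, so the image of $u_ny$ is $\tr(F(u_n)\kappa)$. By \eqref{range}, $F(u_n)\kappa$ comes from $\pi_n\bK(V)$, and $u_ny$ is itself a transfer. Hence $vy=a^nu_ny$ is zero in $\pi_0^C\bK(V)$. Lemma \ref{detect} shows that $2^{g(n)}y$ vanishes in $W(V)$.

Now let $x\in GR(X)$. By \eqref{range}, $u_nx$ lifts to $\pi^C_{n\sigma}\bK(V)$. So $vx$ is the image of a class $z\in\pi_0^C\bK(V)$. The Bocksteins of the reductions of $z$ modulo $2^\nu$ form a compatible system of $2$-primary torsion elements in $GW_{-1}(V)$, which is Balmer's group $W^1(V)$. By the projective line formula \cite[9.10]{Schlichting}, $W^1(V)$ is a summand of $W(V\times(\PP^1)^3)$. Its $2$-primary torsion thus has bounded exponent, and these Bocksteins vanish. This means that modulo $2^\nu$ the class $z$ comes from $GW_0(V)$. By Theorem \ref{quoted}(b),
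\[
2^{g(n)}x\in\theta(W(V))+2^\nu WR(V)\qquad\text{for all }\nu.
\]
Since the cokernel of $\theta$ is a finite $2$-group, $2^{g(n)}x$ lies in the image of $\theta$.
\end{proof}

\begin{remark}
If $d\ge3$ and $d\not\equiv2\pmod4$, the cokernel is even killed by $2^{g(d-2)}$. Indeed, take $n=d-2$ above, and let $N$ be the cofiber of $\bK(V)\to\bKR(X)$. The obstruction to lifting $u_nx$ lies in $\pi^C_{n\sigma}N$, which injects into $\pi_nN$. This group has no $2$-torsion, because $\pi_{n+1}(N/2)=0$. But $F(u_n)\in\pi_n\bKO$ is killed by $2$, so the obstruction is zero.
\end{remark}

\section{Lower bounds}\label{sec:examples}

The first two families of examples are built from a torus. Let $k\ge1$, and let $T=\Gm^k$ have coordinates $x_1,\dots,x_k$. Put $I=\{\pm1\}^k\subset T_\R$, and let $\delta\in\Z^I$ be the characteristic function of $s_0=(-1,\dots,-1)$. For the homotopy invariance, localization and d\'evissage theorems for Witt groups of smooth varieties, we refer to \cite{Balmer}.

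\begin{lemma}\label{torus}
Let $\Lambda\subset\Z^I$ be the image of $W(T)$ under the signatures at the points of $I$. Then $\delta$ has order $2^k$ in $\Z^I/\Lambda$.

There is a class $b\in GR(T_\C)$ which restricts to $2^{g(k)-1}(1-\eps)$ at $s_0$, and to zero at the other points of $I$.
\end{lemma}

\begin{proof}
The group $W(T)$ is free on the forms $\langle\prod_{j\in J}x_j\rangle$, $J\subseteq\{1,\dots,k\}$, whose signatures are the characters of the group $I$. The coefficients of $\delta$ in the basis of characters are $\pm2^{-k}$. This proves the first assertion.

The space $T_\C$ retracts equivariantly onto $(S^1)^k$. Collapsing the points with some coordinate equal to $1$ gives the one-point compactification of $\R^k$, with $G$ acting by $-1$ and with $s_0$ as origin. The unit sphere of $\R^k$ has $KO_G$-group $KO(\RP^{k-1})$, where $2^{g(k)-1}(1-\eps)$ vanishes. So this element extends to a reduced class on the compactification. Let $b$ be its pullback.
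\end{proof}

\begin{theorem}\label{cokerex}
For $V=\Gm^d$, the cokernel of $\theta$ has an element of order at least $2^{d-g(d)}$.
\end{theorem}

\begin{proof}
The class $b$ of Lemma \ref{torus} has signature $2^{g(d)}\delta$, whose order modulo $\Lambda$ is $2^{d-g(d)}$.
\end{proof}

\begin{theorem}\label{kerex}
Let $k\ge1$ and $d=k+4$. There is a smooth connected variety $V$ of dimension $d$, with real points, such that $\ker\gamma$ has an element of order $2^k$ and $\ker\theta$ has an element of order $2^{k-g(k)}$.
\end{theorem}

\begin{proof}
We use the deformation of $T$ to the normal bundle of $I$:
\[
D=\Spec\R[t,x_j^{\pm1},v_j]/(x_j^2-1-tv_j)_{1\le j\le k}.
\]
It is \'etale over the affine space with coordinates $t,v_1,\dots,v_k$. The open set $t\ne0$ is $\Gm\times T$. The divisor $t=0$ is a disjoint union of affine spaces $E_s$, $s\in I$, and each $x_j$ is constant on $E_s$. The localization sequence reads
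\[
W(\Gm\times T)\xrightarrow{\ \partial\ }\bigoplus_{s\in I}W(E_s)=\Z^I\longrightarrow W^1(D).
\]
Here $W(\Gm\times T)=W(T)\oplus\langle t\rangle W(T)$, the map $\partial$ is $W(T)$-linear, $\partial(1)=0$, and $\partial\langle t\rangle=(1,\dots,1)$. So the image of $\partial$ is $\Lambda$. If $\xi_s\in W^1(D)$ is the class of $E_s$, then $\sum_s\xi_s=0$, and $\xi_{s_0}$ has order $2^k$.

Let $V=D\times(\PP^1)^3$, and let $p$ be a real point of $(\PP^1)^3$. By the projective line formula, multiplication by the class of $p$ is a split injection $W^1(D)\to W^4(V)=W(V)$. Let $w_s$ be the image of $\xi_s$. It is supported on $Z_s=E_s\times p$, so it has a representative $y_s\in GW_0(V)$ which vanishes on $V-Z_s$. The order of $w_{s_0}$ is $2^k$.

The space $D_\R$ consists of $2^k$ copies of the star-shaped region defined by $1+tv_j>0$ for all $j$. Since $\widetilde{KO}(S^3)=0$, restriction from $KO(V_\R)$ to the complement of $D_\R\times p$ is injective. Hence $\gamma(w_{s_0})=0$.

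Finally, pull the class $b$ of Lemma \ref{torus} back to $X=V_\C$. The submanifold $(Z_s)_\C$ is equivariantly contractible, so $b$ agrees with the constant $b|_s$ on a tubular neighborhood of it. As $y_s$ vanishes off $Z_s$, we get $by_s=(b|_s)y_s$ in $GR(X)$. Therefore
\[
0=b\cdot\sum\nolimits_s\theta(w_s)=2^{g(k)}\theta(w_{s_0})
\]
in $WR(V)$, and $2^{g(k)}w_{s_0}$ is an element of $\ker\theta$ of order $2^{k-g(k)}$.
\end{proof}

Our third family is projective. Let $V_n$ be the hypersurface $\sum_{j=0}^nz_j\bar z_j=0$ in the Weil restriction of $\PP^n_\C$. It is a smooth projective variety of dimension $2n-1$ without real points, and $-1$ is a sum of $2n$ squares in its function field. The proof below is modelled on the integrality argument of Atiyah and Hirzebruch \cite{AH} for the non-embedding of $\CP^n$. Let $\alpha(n)$ be the number of ones in the binary expansion of $n$.

\begin{theorem}\label{flag}
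The order of $1$ in $WR(V_n)$, and hence in $W(V_n)$, is at least $2^{2n-\alpha(n)}$. If $n$ is a power of $2$, this number is $2^d$, where $d=\dim V_n$.
\end{theorem}

\begin{proof}
The space $X$ of complex points consists of the pairs of orthogonal lines in $\C^{n+1}$, and $G$ exchanges the two lines. Let $M=\CP^n\times\CP^n$, with $G$ exchanging the factors, and let $i:\CP^n\to M$ be the diagonal. Polar decomposition retracts $M-i(\CP^n)$ equivariantly onto $X$.

Suppose that $2^m=0$ in $WR(V_n)$. The complexification of the real $G$-bundle underlying a Real bundle $E$ is the induced $G$-bundle $\operatorname{ind}(E)$. By Theorem \ref{quoted}(a), we get $2^m=\operatorname{ind}(\kappa)$ in $KU_G(X)$ for some $\kappa\in KU(X)$. The ring $KU(X)$ is generated by the two tautological line bundles, so $\kappa$ extends to $\tilde\kappa\in KU(M)$. Then $2^m-\operatorname{ind}(\tilde\kappa)$ vanishes off the diagonal. The normal bundle of the diagonal is the complex $G$-bundle $T\CP^n\otimes\eps$, so the Thom isomorphism gives
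\[
2^m-\operatorname{ind}(\tilde\kappa)=i_*(c),\qquad c\in KU_G(\CP^n).
\]

Restrict this equation to the diagonal and set $\eps=-1$. The induced class restricts to a multiple of $1+\eps$, and so disappears. We obtain
\[
2^m=\bar c\cdot\sum\nolimits_j\Lambda^j(T^*\CP^n),\qquad \bar c\in KU(\CP^n)=\Z[t]/(t^{n+1}),
\]
where $t=1-[\mathcal O(-1)]$. By the Euler sequence, the sum is $\frac12(2-t)^{n+1}$. Hence $\bar c=2^{m+1}(2-t)^{-n-1}$. The coefficient of $t^n$ in this class is $2^{m-2n}\binom{2n}{n}$, and it must be an integer. The $2$-adic valuation of $\binom{2n}{n}$ is $\alpha(n)$, so $m\ge2n-\alpha(n)$.
\end{proof}

Since $V_n$ has no real point, this also shows that the bound $2^{g(2d+1)}$ of \cite{KSW} for $\ker r$ is within a factor $2$ of the optimum when $d=2^j-1\ge3$. Combining the examples with Theorems \ref{main} and \ref{theta} gives the following.

\begin{corollary}\label{summary}
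Let $2^{s(d)}$, $2^{k(d)}$ and $2^{c(d)}$ be the least powers of $2$ which kill $\ker\gamma$, $\ker\theta$ and $\operatorname{coker}\theta$, respectively, for all varieties of dimension $d\ge1$. Then
\[
d-4\le s(d)\le d+1,
\]
and $s(d)\ge d$ when $d+1$ is a power of $2$. Moreover,
\[
g(d-1)-4\le k(d)\le g(d-1),\qquad g(d-1)-2\le c(d)\le g(d-1),
\]
and $c(d)=g(d-1)$ when $d\equiv0,1\pmod8$.
\end{corollary}

\begin{proof}
We have $g(n+8)=g(n)+4$, and $g(0),\dots,g(7)$ are $0,1,2,3,3,4,4,4$. For $d\equiv0,\dots,7\pmod8$, the difference between $g(d-1)$ and $d-g(d)$ is $0,0,1,2,2,2,2,1$. For $d\ge5$, the difference between $g(d-1)$ and $(d-4)-g(d-4)$ is $3$ or $4$. For $d\le4$ the lower bounds $d-4$ and $g(d-1)-4$ are trivial.
\end{proof}

\section{Schemes of finite cohomological dimension}\label{sec:schemes}

In the absence of real points, the proof of Theorem \ref{main} adapts to the \'etale topology. The resulting bound is exact for every $d$.

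\begin{theorem}\label{schemes}
Let $S$ be a separated regular noetherian scheme of finite Krull dimension over $\Z[1/2]$. If all residue fields of $S$ have $\cd_2\le d$, then $2^{d+1}W(S)=0$.

For every $d\ge0$ there is such an $S$ with $2^dW(S)\ne0$.
\end{theorem}

We use two further results of \cite{BKOS} for such a scheme. The ring $W(S)$ is $\pi_0\bK(S)^{tC}$ \cite[2.5]{BKOS}. The cofiber of the map from $K$-theory to \'etale $K$-theory, both modulo $2^\nu$, has no homotopy above degree $d-2$ \cite[3.7]{BKOS}.

To treat $2$-adic sheaves we work in the pro-\'etale topology \cite{BS}. There a hypersheaf is determined by its values on the w-contractible affine schemes $U$, and these values are only required to take finite disjoint unions to products. Define hypersheaves with values
\[
\cP_q(U)=\tau_{\ge2q}\bK(U),\qquad \cT_q(U)=\cP_q(U)^{tC}.
\]
By the rigidity theorems of Gabber and Suslin \cite{Gabber,Suslin}, the homotopy sheaves of $\cP_0$ are $\Z_2(q)$ in degree $2q$, and $\cP_0/2^\nu$ is \'etale $K$-theory modulo $2^\nu$. Also $\bK(k)\simeq P_0$, compatibly with duality, for separably closed fields $k$ of characteristic not $2$. The differential $d_3$ in the Tate spectral sequence of $\bK(U)$ can be read off at the closed points of $U$. So, as in Lemma \ref{tate}, the homotopy sheaves of $\cT_0$ are $\Z/2$ in the degrees divisible by $4$, and zero in the others.

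\begin{lemma}\label{two}
The homotopy groups of $\cP_d(S)^{tC}$ are killed by $2$.
\end{lemma}

\begin{proof}
We have $\cT_0(\R)=R^{hG}$, and $G$ acts trivially on $R$ by \eqref{diagonal}. There is thus a ring map $R\to\cT_0(\R)$, and $2=0$ in $\pi_0\cT_0(\R)$. The restriction
\[
H^p_{\mathrm{et}}(\Z[1/2],\Z/2)\to H^p_{\mathrm{et}}(\R,\Z/2)
\]
is bijective for $p=0$ and for $p\ge3$ \cite[I.4.10, II.2.9]{Milne}. Hence the descent spectral sequence for the fiber of $\cT_0(\Z[1/2])\to\cT_0(\R)$ is concentrated in the columns $1\le p\le3$, and this fiber has $\pi_0=0$. It follows that $2=0$ in $\pi_0\cT_0(\Z[1/2])$, and therefore on the module $\cT_d(S)$.

It remains to see that $\cP_d(S)^{tC}\to\cT_d(S)$ is an equivalence. Taking sections over $S$ commutes with homotopy fixed points, and with the finite stages $(S(N\sigma)_+\wedge-)_{hC}$ of homotopy orbits. The remaining terms are $(S^{N\sigma}\wedge\cP_d(S))_{hC}$ and the sections over $S$ of $(S^{N\sigma}\wedge\cP_d)_{hC}$. Their connectivity tends to infinity with $N$. Indeed, the homotopy sheaves involved are finite extensions of sheaves $\Z_2(q)$ and $\Z/2$, and the \'etale $2$-cohomological dimension of $S$ is at most $d+\dim S$.
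\end{proof}

\begin{proof}[Proof of Theorem \ref{schemes}]
As $S$ is regular, $\bK$ is a sheaf on its Nisnevich site \cite{TT}. The cofiber $\mathcal N$ of $\bK\to\cP_0$ is a $2$-complete sheaf without homotopy above degree $d-2$. The Nisnevich stalks of $\cP_d/2^\nu$ have no homotopy below degree $d$, since a henselian local ring has the \'etale cohomology of its residue field. So the space of maps
\[
\Map(\cP_d,\mathcal N)=\lim\nolimits_\nu\Map(\Sigma^{-1}\cP_d/2^\nu,\mathcal N)
\]
is contractible, and $\cP_d(S)\to\cP_0(S)$ lifts to a $C$-map $\lambda:\cP_d(S)\to\bK(S)$.

Since $F(1-\eps)=0$, there is a class $\rho\in\pi^C_\sigma\bK(S)$ with $a\rho=1-\eps$. The cofiber of $\cP_1(S)\to\cP_0(S)$ has no homotopy in positive degrees, so the image of $\rho$ lifts to $\cP_1(S)$. The $d$-th power of a lift is a class $z\in\pi^C_{d\sigma}\cP_d(S)$. As in \eqref{range}, the map $\pi^C_{d\sigma}\bK(S)\to\pi^C_{d\sigma}\cP_0(S)$ is injective, so $\lambda(z)=\rho^d$. Therefore $2^d=\lambda(a^dz)$ in $\pi_0\bK(S)^{tC}=W(S)$. By Lemma \ref{two}, $2^{d+1}=0$.

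For optimality we use Merkurjev's construction of fields (see \cite[Ch.~XIII]{Lam}). Starting from $\R$, alternately adjoin the function fields of all anisotropic $(d+1)$-fold Pfister forms, and pass to a maximal extension of odd degree. Let $k$ be the union of this tower. Its absolute Galois group is a pro-$2$ group, and $H^{d+1}(k,\Z/2)=0$ because this group is generated by symbols \cite{Voevodsky}. So $\cd_2k\le d$. The Pfister form $2^d\langle1\rangle$ stays anisotropic at each step, by the Cassels--Pfister subform theorem and by Springer's theorem. Hence $2^d\ne0$ in $W(k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.\,F. Adams, Vector fields on spheres, \emph{Ann. of Math.} 75 (1962), 603--632.

\bibitem{Atiyah} M.\,F. Atiyah, $K$-theory and reality, \emph{Quart. J. Math.} 17 (1966), 367--386.

\bibitem{AH} M.\,F. Atiyah and F. Hirzebruch, Quelques th\'eor\`emes de non-plongement pour les vari\'et\'es diff\'erentiables, \emph{Bull. Soc. Math. France} 87 (1959), 383--396.

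\bibitem{Balmer} P. Balmer, Witt groups, in \emph{Handbook of $K$-theory}, Springer, 2005, 539--576.

\bibitem{BW} P. Balmer and C. Walter, A Gersten--Witt spectral sequence for regular schemes, \emph{Ann. Sci. \'Ec. Norm. Sup.} 35 (2002), 127--152.

\bibitem{BL} O. Benoist and S. Lerbet, Separating components of real algebraic varieties by cohomological invariants, arXiv:2610.18562.

\bibitem{BKOS} A.\,J. Berrick, M. Karoubi, M. Schlichting and P.\,A. {\O}stv{\ae}r, The homotopy fixed point theorem and the Quillen--Lichtenbaum conjecture in Hermitian $K$-theory, \emph{Adv. Math.} 278 (2015), 34--55; arXiv:1011.4977.

\bibitem{BS} B. Bhatt and P. Scholze, The pro-\'etale topology for schemes, \emph{Ast\'erisque} 369 (2015), 99--201.

\bibitem{Brumfiel} G. Brumfiel, Witt rings and $K$-theory, \emph{Rocky Mountain J. Math.} 14 (1984), 733--765.

\bibitem{CEP} J.\,W.\,S. Cassels, W.\,J. Ellison and A. Pfister, On sums of squares and on elliptic curves over function fields, \emph{J. Number Theory} 3 (1971), 125--149.

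\bibitem{Dugger} D. Dugger, An Atiyah--Hirzebruch spectral sequence for $KR$-theory, \emph{$K$-Theory} 35 (2005), 213--256.

\bibitem{Gabber} O. Gabber, $K$-theory of Henselian local rings and Henselian pairs, \emph{Contemp. Math.} 126 (1992), 59--70.

\bibitem{Jacobson} J. Jacobson, From the global signature to higher signatures, arXiv:1411.0993.

\bibitem{KSW} M. Karoubi, M. Schlichting and C. Weibel, The Witt group of real algebraic varieties, \emph{J. Topol.} 9 (2016), 1257--1302; arXiv:1506.03862.

\bibitem{KW} M. Karoubi and C. Weibel, The Witt group of real surfaces, \emph{Contemp. Math.} 749 (2020); arXiv:1909.01514.

\bibitem{Lam} T.\,Y. Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem{Lerbet1} S. Lerbet, On the image of higher signature maps, arXiv:2410.16899.

\bibitem{Lerbet2} S. Lerbet, Witt groups of smooth real curves and surfaces, arXiv:2608.18599.

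\bibitem{Milne} J.\,S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem{Pfister} A. Pfister, Zur Darstellung definiter Funktionen als Summe von Quadraten, \emph{Invent. Math.} 4 (1967), 229--237.

\bibitem{RSO} O. R\"ondigs, M. Spitzweck and P.\,A. {\O}stv{\ae}r, The motivic Hopf map solves the homotopy limit problem for $K$-theory, \emph{Doc. Math.} 23 (2018), 1405--1424.

\bibitem{Schlichting} M. Schlichting, Hermitian $K$-theory, derived equivalences and Karoubi's fundamental theorem, \emph{J. Pure Appl. Algebra} 221 (2017), 1729--1844.

\bibitem{Suslin} A. Suslin, On the $K$-theory of local fields, \emph{J. Pure Appl. Algebra} 34 (1984), 301--318.

\bibitem{TT} R.\,W. Thomason and T. Trobaugh, Higher algebraic $K$-theory of schemes and of derived categories, in \emph{The Grothendieck Festschrift III}, Birkh\"auser, 1990, 247--435.

\bibitem{Totaro} B. Totaro, Non-injectivity of the map from the Witt group of a variety to the Witt group of its function field, \emph{J. Inst. Math. Jussieu} 2 (2003), 483--493.

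\bibitem{Voevodsky} V. Voevodsky, Motivic cohomology with $\Z/2$-coefficients, \emph{Publ. Math. IH\'ES} 98 (2003), 59--104.

\bibitem{Xie} H. Xie, Witt groups of smooth projective quadrics, \emph{Adv. Math.} 346 (2019), 70--123.

\end{thebibliography}
\end{document}
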